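# The quantum "az+b" group exists exactly at integer level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all deformation parameters for which the quantum "az+b" group exists as a locally compact quantum group. Write $q=\exp\frac{2\pi i}{N+is}$ with $N,s$ real. The quantum group exists if and only if $N$ is an integer. The constructions of Woronowicz and Sołtan require $N$ to be even. We classify the quantum groups with $N\neq0$ up to isomorphism. For every value of $q^2$ not obtained in this way, we show that $a\otimes b+b\otimes1$ has no normal extension, even in a larger Hilbert space.

## 1. Introduction

### 1.1 The problem

The algebraic quantum "az+b" group is the Hopf $*$-algebra generated by normal elements $a,a^{-1},b$ with
$$ab=q^2ba,\qquad ab^*=b^*a,\qquad \Delta(a)=a\otimes a,\qquad \Delta(b)=a\otimes b+b\otimes1 .$$
It exists for every $q\neq0$. The question is when it exists at the level of operator algebras.

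The operator relations depend on a logarithm of $q$. Fix $\omega=N+is\in\mathbb C\setminus\{0\}$ and put
$$\zeta=\frac{2\pi i}{\omega},\qquad q^w=e^{\zeta w},\qquad \bar q^{\,w}=e^{\bar\zeta w},\qquad \hbar=\operatorname{Im}\zeta=\frac{2\pi N}{N^2+s^2}.$$
We call the real number $N$ the *level*. Let $L=\mathbb Z+i\mathbb R$. For an injective normal operator $A$, or a nonzero scalar, write
$$A^{[n+it]}=(\operatorname{Phase}A)^n|A|^{it}.$$
Since $L$ is the dual group of $\mathbb C^\times$, every continuous unitary representation of $L$ has this form for a unique $A$.

An **$\omega$-pair** is a pair $(a,b)$ of injective normal operators on a nonzero Hilbert space such that
$$a^{[w]}\,b\,a^{[-w]}=q^w b\qquad(w\in L).$$
These are the Weyl relations of [W2, S], with no spectral condition imposed. Write $\dotplus$ for the closure of a sum of operators.

A **quantum "az+b" group with parameter $\omega$** is a locally compact quantum group $(M,\Delta)$ in the sense of [KV], generated by an $\omega$-pair $(a,b)$ affiliated with $M$, such that
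$$\Delta(a)=a\otimes a,\qquad \Delta(b)=a\otimes b\dotplus b\otimes1. \tag{1}$$

### 1.2 Previously known results

Up to the elementary symmetries $s\mapsto-s$ and $N\mapsto-N$, three families were known.

1. $s=0$ and $N=6,8,10,\dots$ (Woronowicz [W2]).
2. $N=0$, that is, $0<q<1$ (Woronowicz [W2]).
3. $s\ne0$ and $N=2,4,6,\dots$ (the main theorem of Sołtan [S], whose parameter is $\rho=\omega/2\pi i$).

The Haar weights are due to Van Daele [VD] and Woronowicz [W3]. The same three families are listed in [PS] and, more recently, in [KS, §5.2]. For a fixed $q$ in family 2 or 3, it was also known that a spectral condition is necessary for normality of the sum ([W1], [S, §3.4]). Those results do not decide which $q$ can occur.

### 1.3 New results

For $N\in\mathbb Z$ put $\Gamma=\{q^w:w\in L\}$ and $\overline\Gamma=\Gamma\cup\{0\}$.

**Theorem A.**

1. A quantum "az+b" group with parameter $\omega$ exists if and only if $N\in\mathbb Z$.
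2. For $N\in\mathbb Z\setminus\{0\}$ it is unique up to isomorphism. Call it $\mathbb G_\omega$. It is given by a modular multiplicative unitary. Its von Neumann algebra is $B(L^2(\Gamma))$, its C\*-algebra is $C_0(\overline\Gamma)\rtimes\Gamma$, and its right Haar weight is $\operatorname{Tr}(|b|\cdot|b|)$.
3. $\mathbb G_\omega\cong\mathbb G_{\omega'}$ if and only if $\omega'\in\{\omega,\bar\omega\}$. No $\mathbb G_\omega$ is isomorphic to a member of family 2.

So each odd $N$ gives a new one-parameter family, and the points $\omega=\pm2,\pm4$ are new as well. None of these quantum groups is isomorphic to one in families 1–3. (At $\omega=\pm1$ both generators are positive. This is the setting of the totally positive quantum groups of [I, DSSV], and we claim no novelty for these two points.)

Allowing $\Delta(b)$ to be some other normal extension of the sum produces no further values of $q^2$.

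**Theorem B.** For $\lambda\in\mathbb C^\times$ the following are equivalent.

1. $\lambda=\exp\frac{4\pi i}{N+is}$ for some $(N,s)\in(\mathbb Z\times\mathbb R)\setminus\{(0,0)\}$.
2. There is a quantum "az+b" group with $q^2=\lambda$.
3. For some $\omega$ with $q^2=\lambda$ and some $\omega$-pair $(a,b)$, the operator $a\otimes b+b\otimes1$ has a normal extension, possibly in a larger Hilbert space.

For example, $q^2=-1$ and $q^2=e^{4\pi i/5}$ occur, while $q^2=e^{6\pi i/7}$ does not. No point of infinite order on the unit circle occurs.

### 1.4 Sources of the method

The form of the multiplicative unitary and of the Haar weight, and the scaling argument in §6.2, follow [W2, W3, VD, S]. Lemma 4.2 extends a Fourier identity of [S, §2.7] and uses similar bent contours. Our special function is built from Faddeev's quantum dilogarithm [FKV]. It is a level-$N$ quantum dilogarithm of the kind used by Andersen–Kashaev [AK] and Dimofte [D] in complex Chern–Simons theory, where the level is also an integer. We use no results from [AK, D].

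## 2. A model for $\omega$-pairs

Inner products are linear in the first variable. For $w,v\in L$ put
$$\chi(w,v)=(q^w)^{[v]}=e^{i\operatorname{Im}(\zeta wv)},\qquad \alpha(w)=e^{\frac i2\operatorname{Im}(\zeta w^2)}.$$
Then $\alpha(w+v)=\alpha(w)\alpha(v)\chi(w,v)$. The relation defining an $\omega$-pair $(A,B)$ is equivalent to $A^{[w]}B^{[v]}=\chi(w,v)B^{[v]}A^{[w]}$.

Suppose for this paragraph that $N\in\mathbb Z$. Then $\omega\in L$ and $(q^x)^{[\omega]}=e^{2\pi i\operatorname{Re}x}$ for $x\in\mathbb C$. Hence $\Gamma=\{z:z^{[\omega]}=1\}$. We identify $L/\mathbb Z\omega$ with $\Gamma$ by $x\mapsto q^x$, and $\chi$ identifies this group with its dual. We have $\alpha(w+\omega)=(-1)^N\alpha(w)$. Therefore
$$g(n+it)=(-1)^n\alpha(n+it)$$
is a well-defined even function on $\Gamma$ for either parity of $N$. It satisfies $g(w+v)=g(w)g(v)\chi(w,v)$ and $g(v)^2=\chi(v,v)$.

**Symmetries.** If $(A,B)$ is an $\omega$-pair, then $(A^*,B^*)$ is an $\bar\omega$-pair. If $A\dotplus B$ is normal, its adjoint has the same cores, so
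$$(A\dotplus B)^*=A^*\dotplus B^*. \tag{2}$$
Conjugation by an antiunitary turns $\omega$-pairs into $(-\bar\omega)$-pairs. It preserves normality, extensions and the quantum group axioms. Existence at $N=0$ is known, for $q>1$ by (2). **We therefore assume $N>0$ from here to the end of §6.** In the rest of §2 and in §3, $N$ need not be an integer.

Let $(A,B)$ be an $\omega$-pair on $H$. Define its *ratio* $R$, formally $q^{-1}B^{-1}A$, by the representation
$$R^{[w]}=\overline{\alpha(w)}\,B^{[-w]}A^{[w]}. \tag{3}$$
Then $B^{[w]}RB^{[-w]}=q^{-w}R$.

Put $d=s/N$. By the Stone–von Neumann theorem for $|R|$ and $|B|$, we may take $H=L^2(\mathbb R,H_0)$ with $|R|=e^{-\hbar t}$ and $|B|^{i\tau}f(t)=f(t-\tau)$. The unitaries $V=Rq^{-it}$ and $U=B^{[1+id]}$ commute with $|R|$ and $|B|$, so they act on $H_0$ alone. Thus
$$R=Vq^{it},\qquad B^{[1]}f(t)=Uf(t+d),\qquad VU=q^{1+id}UV .$$
The domain of $B$ is the $H_0$-valued Hardy space $\mathcal H$ of the strip $0<\operatorname{Im}t<1$, and $|B|f(t)=f(t+i)$. From (3),
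$$|A|=e^{-i\hbar t^2/2}\,|B|\,e^{i\hbar t^2/2},\qquad A^{[\pm1]}=e^{i\hbar/2}B^{[\pm1]}R^{[\pm1]} .$$

Let $\mathcal D=\bigcup_{\varepsilon>0}e^{-\varepsilon t^2}\mathcal H$. This space is preserved by multiplication by operator-valued functions that are holomorphic near the closed strip and of at most exponential growth on it. In particular $\mathcal D\subset D(A)\cap D(B)$, and $|A|=e^{-i\hbar/2}|R||B|$ on $\mathcal D$. For $f\in D(A)\cap D(B)$ we have $e^{-\varepsilon t^2}f\to f$ in both graph norms. So $\mathcal D$ is a core for $A+B$.

Let $S$ and $S^+$ be the restrictions of $A+B$ and $A^*+B^*$ to $\mathcal D$. The formulas above give
$$S=B^{[1]}(1+R)|B|,\qquad S^+=B^{[-1]}(1+R^*)|B|. \tag{4}$$
Hence $\|Sf\|=\|S^+f\|$ for $f\in\mathcal D$. Define commuting entire functions
$$P(t)=1+qVq^{it},\qquad Q(t)=(1+q^{-1}Vq^{i\bar t})^* .$$
Then (4) can be rewritten on $\mathcal D$ as
$$S=BP=Q^*B,\qquad S^+=B^*Q=P^*B^*. \tag{5}$$

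## 3. The obstruction

**Proposition 3.1.** Suppose that $-q^\sigma\in\operatorname{Sp}R$ for some $0<\sigma<1$.

(a) $A\dotplus B$ is not normal.

(b) If also $q^{2\sigma}\ne1$ and $q^{2\sigma-2}\neq1$, then $S$ has no normal extension in any Hilbert space containing $H$.

*Proof.* **Step 1: a vector with a pole.** The set $\operatorname{Sp}R\setminus\{0\}=(\operatorname{Sp}V)\,q^{i\mathbb R}$ is invariant under multiplication by $q^{\pm1}$. So there are $v_0\in\operatorname{Sp}V$ and $t_0$ with $\operatorname{Im}t_0=\sigma$ and $1+qv_0q^{it_0}=0$. Note that
$$1+qv_0q^{i\bar t_0}=1-q^{2\sigma},\qquad 1+q^{-1}v_0q^{i\bar t_0}=1-q^{2\sigma-2}.$$

Choose a small closed disc $\mathbb D$ about $t_0$ inside the open strip, and then a small closed arc $I$ of the unit circle about $v_0$. We can arrange the following for all $v\in I$.

- The only zero of $1+qvq^{it}$ in $\mathbb D$ is the interior point $t(v)=t_0-\log(v/v_0)/(i\zeta)$.
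- In case (b), neither $1+qvq^{i\bar t}$ nor $1+q^{-1}vq^{i\bar t}$ vanishes on $\mathbb D$.

Let $e$ be the spectral projection of $V$ for $I$, and take $0\ne\xi\in eH_0$. Put
$$G(t)=e^{-t^2},\qquad r(t)=(t-t(V))^{-1}\xi,\qquad f=G^2r .$$
The function $r$ is holomorphic off the segment $t(I)$, and
$$\oint_{\partial\mathbb D}r(t)\,dt=2\pi i\,\xi\neq0. \tag{6}$$
On the other hand, $Pr$ is entire and of exponential growth in the strip. So $Pf\in\mathcal D$, and (5) gives $f\in D((S^+)^*)$.

**Step 2: proof of (a).** Suppose $\overline S$ is normal. Then $S^*=\overline{S^+}$, so $f\in D(\overline S)$. Choose $f_j\in\mathcal D$ converging to $f$ in the graph norm. Then $GPf_j\to GPf$ in $H$, and $B(GPf_j)=G(\cdot+i+d)Sf_j$ also converges. So $GPf_j\to GPf$ in $\mathcal H$, hence uniformly on $\partial\mathbb D$.

On that circle $P$ is invertible on $eH_0$. Thus $G^{-2}ef_j\to r$ uniformly on $\partial\mathbb D$. The functions $G^{-2}ef_j$ are holomorphic near $\mathbb D$, which contradicts (6).

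**Step 3: the adjoint domains.** Put $G_1(t)=G(t-i+d)$ and $G_2(t)=G(t-i-d)$. Testing (5) on the vectors $Gh$, $h\in\mathcal H$, gives
$$\begin{aligned}
y\in D(S^*)&\ \Longrightarrow\ u_1:=G_1Qy\in\mathcal H\ \text{ and }\ B^*u_1=GS^*y,\\
y\in D((S^+)^*)&\ \Longrightarrow\ u_2:=G_2Py\in\mathcal H .
\end{aligned} \tag{7}$$

Assume the hypothesis of (b). Then $Q$ is invertible on $eH_0$ throughout $\mathbb D$. If $f$ were in $D(S^*)$, then (7) and uniqueness of analytic continuation would extend $r$ holomorphically across $\mathbb D$, contradicting (6). Hence
$$f\notin D(S^*). \tag{8}$$

**Step 4: a contour shift.** We claim that
$$(f,S^*y)=(BPf,y)\qquad\text{for all }y\in D(S^*)\cap D((S^+)^*). \tag{9}$$
The map $t\mapsto t'=\bar t+i-d$ preserves the strip and exchanges its boundary lines. The relation between $U$ and $V$ gives
$$Q(t')^*U=UP(t),\qquad P(t')U=U(1+qVq^{i\bar t}). \tag{10}$$
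The scalar function
$$\phi(t)=\big(G(t)Ur(t),\,u_1(t')\big)$$
is holomorphic in the strip off $t(I)$. By (7), $\int_{\mathbb R}\phi=(f,S^*y)$.

On $\mathbb R+i$ the point $t'$ is real and $\overline{G_1(t')}=G(t)$. There (10) gives $\phi(t)=(UP(t)f(t),y(t'))$. So $\int_{\mathbb R+i}\phi=(BPf,y)$.

It remains to remove the singularity. Let $e'=UeU^*$, another spectral projection of $V$. By (10), $P(t')$ is invertible on $e'H_0$ for $t\in\mathbb D$. The identity $G_2Pu_1=G_1Qu_2$ holds on $\mathbb R$, hence in the strip. So for $t\in\mathbb D$ we have $e'u_1(t')=Q(t')y_1(t')$, where $y_1=G_1G_2^{-1}P^{-1}e'u_2$ is holomorphic. Therefore
$$\phi(t)=\big(G(t)UP(t)r(t),\,y_1(t')\big)$$
extends holomorphically across $\mathbb D$. Since $u_1\in\mathcal H$ and $Gr$ has Gaussian decay, Cauchy's theorem proves (9).

**Step 5: proof of (b).** Let $T\supset S$ be normal on a space containing $H$, and let $\Pi$ be the projection onto $H$. For $h\in\mathcal D$ we have $\Pi T^*h=S^+h$ and $\|T^*h\|=\|Sh\|=\|S^+h\|$. Thus $T^*\supset S^+$.

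It follows that for $y\in D(T)=D(T^*)$, the vector $\Pi y$ lies in $D(S^*)\cap D((S^+)^*)$, and $S^*\Pi y=\Pi T^*y$. By (9), $(f,T^*y)=(BPf,y)$ for all such $y$. Hence $f\in D(T)$, and so $f=\Pi f\in D(S^*)$. This contradicts (8). ∎

**Corollary 3.2.**

(a) If $A\dotplus B$ is normal, then $N\in\mathbb Z$ and $A^{[\omega]}=B^{[\omega]}$.

(b) If $A+B$ has a normal extension, possibly in a larger space, then $N\in\mathbb Z$, or $q^4=1$, or $q^6=1$.

*Proof.* Let $\Omega=\{u\in\mathbb R:-q^u\in\operatorname{Sp}R\}$. Every nonzero complex number equals $-q^x$ for some $x\in\mathbb C$, and $\operatorname{Sp}R$ is invariant under $q^L$. So $\Omega$ is nonempty. Since $q^N=q^{-is}$, it is invariant under translation by $\mathbb Z+N\mathbb Z$.

(a) By Proposition 3.1(a), $\Omega\subset\mathbb Z$. Hence $N\in\mathbb Z$ and $\operatorname{Sp}R\subset-\overline\Gamma$. So $R^{[\omega]}=(-1)^N=\alpha(\omega)$, and (3) gives the claim.

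(b) Suppose $N\notin\mathbb Z$. Then $\Omega$ meets $(0,1)$. By Proposition 3.1(b), each $\sigma\in\Omega\cap[0,1]$ satisfies $2\sigma\in\mathbb Z\omega$ or $2\sigma-2\in\mathbb Z\omega$; for the endpoints this is trivial. Hence $\omega=N$ and $\Omega\cap[0,1]$ is finite. So $N=k/m$ in lowest terms with $m\ge2$, and $\Omega$ contains a coset of $\frac1m\mathbb Z$.

As $\sigma$ runs over the points of this coset in $[0,1]$, the numbers $2m\sigma$ form a progression of step $2$. Each term is an integer congruent to $0$ or $2m$ modulo $k$.

If there are at least three terms, two of any three consecutive ones are congruent, so $k\mid4$. Otherwise $m=2$ and the terms are $1,3$. Then $1\equiv0$ or $1\equiv4\pmod k$, so $k\mid3$. Since $q=e^{2\pi im/k}$, the claim follows. ∎

## 4. The special function

In §§4–6, $N$ is a positive integer and $s\in\mathbb R$ is arbitrary.

For $|\operatorname{Re}w|<1+N/2$ and small $\delta>0$ set
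$$E(w)=\exp\int_{\mathbb R+i\delta}\frac{e^{wz}}{4\sinh z\,\sinh(\omega z/2)}\,\frac{dz}{z}.$$
This is Faddeev's function $\Phi_{\mathsf b}(i\mathsf bw/2)$ with $\mathsf b^2=2/\omega$. It extends meromorphically to $\mathbb C$ and satisfies [FKV]
$$E(w-1)=(1+q^w)E(w+1),\qquad E(w-\tfrac\omega2)=(1+e^{\pi iw})E(w+\tfrac\omega2), \tag{11}$$
$$E(w)E(-w)=E(0)^2q^{-w^2/4}. \tag{12}$$
Indeed, (11) follows by summing residues in the upper half-plane, and (12) comes from the residue at $0$. The integral and (11) also show that $E(w)\to1$ as $\operatorname{Im}w\to+\infty$, uniformly in vertical strips.

For $(m,t)\in\mathbb Z\times\mathbb C$ write $x=m+it$ and $\tilde x=m-it$. With $E^\sharp(w)=\overline{E(\bar w)}$, define
$$K(m,t)=\frac{E(x+\omega/2)}{E^\sharp(\tilde x+\bar\omega/2)},\qquad k=1/K .$$
Let $\mathsf T_\pm f(m,t)=f(m\pm1,t+i)$. Thus $\mathsf T_-$ replaces $x$ by $x-2$ and fixes $\tilde x$, while $\mathsf T_+$ replaces $\tilde x$ by $\tilde x+2$ and fixes $x$.

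**Lemma 4.1.**

1. $K(m+N,t+s)=K(m,t)$, and $|K|=1$ for real $t$.
2. $\mathsf T_-K=(1-q^{x-1})K$ and $\mathsf T_+K=(1-\bar q^{\,\tilde x+1})K$.
3. Modulo the period $(N,s)$, the only zero of $K$ in $|\operatorname{Im}t|\le1$ is $(0,i)$ and the only pole is $(0,-i)$. Both are simple.
4. Uniformly in horizontal strips, $K\to1$ as $\operatorname{Re}t\to+\infty$, and
$$K(m,t)=(1+o(1))\,c_m\,e^{i\hbar t^2/2+ic_m't}\qquad(\operatorname{Re}t\to-\infty),$$
where $c_m\ne0$ and $c'_m\in\mathbb R$.

*Proof.* By (11), translation by $(N,s)$ divides the numerator by $1+e^{\pi i(x+\omega)}$ and the denominator by $1+e^{-\pi i(\tilde x+\bar\omega)}$. These factors agree, because $x+\omega+\tilde x+\bar\omega=2(m+N)\in2\mathbb Z$. For real $t$ the denominator is the conjugate of the numerator. This proves 1. Statement 2 is the first equation of (11), since $q^{\omega/2}=-1$.

For 3, take $-N<m\le0$. Both arguments then have real part in $(-1-N/2,\,1+N/2]$. In the open strip, $E$ has no zeros or poles. By (11), on its right boundary $E$ has no zero and exactly one pole, a simple one at $1+\omega/2$. Statement 4 follows from $E\to1$ and (12). ∎

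So $K$ is a continuous unimodular function on $\Gamma$. We define a continuous unimodular function on $-\overline\Gamma$ by
$$F(-q^x)=K(x),\qquad F(0)=1.$$
For odd $N$, the sets $-\Gamma$ and $\Gamma$ are disjoint.

Give $\Gamma$ its self-dual Haar measure. For $\phi\in C_c^\infty(\Gamma)$ put $\phi^\vee(x)=\int_\Gamma\phi(v)\chi(x,v)^{-1}dv$. Let $\mu(v)=g(v)|q^{-v}|$.

**Lemma 4.2.** For all $\phi\in C_c^\infty(\Gamma)$,
$$\int_\Gamma k\,(\mu\phi)^\vee=\int_\Gamma K\,\phi^\vee .$$

*Proof.* Use the coordinates $-N<m\le0$, $t\in\mathbb R$ on $\Gamma$. Both sides are then continuous in $s$, by dominated convergence. So we may assume $s\neq0$.

Write $v=n+i\tau$ and $\tilde v=n-i\tau$. The holomorphic continuations of the kernel and of $\mu$ are
$$\chi(x,v)^{-1}=q^{-xv/2}\,\bar q^{\,\tilde x\tilde v/2},\qquad \mu=(-1)^nq^{v^2/4-v/2}\,\bar q^{\,-\tilde v^2/4-\tilde v/2}.$$
For $\operatorname{Im}\tau>0$ define
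$$\widehat K(n,\tau)=\sum_{m\bmod N}\int_{C}K(m,t)\,\chi(x,v)^{-1}dt .$$
The contour $C$ runs from $-\infty-i\ell$ to $-c-i\ell$, then up to $-c$, and then along the real axis to $+\infty$. Here $\ell>\operatorname{Im}\tau$, and $c$ is large in terms of $\ell$.

By Lemma 4.1(4), the integrand is $O(e^{-\hbar t\operatorname{Im}\tau})$ at the right end and $O(e^{\hbar(\ell-\operatorname{Im}\tau)\operatorname{Re}t})$ at the left end. So $\widehat K$ is holomorphic and independent of the choices. Define $\widehat k$ in the same way, using the mirror image of $C$ in the real axis.

Now transform Lemma 4.1(2), and its equivalent form
$$\mathsf T_-^{-1}k=(1-q^{x+1})k,\qquad \mathsf T_+^{-1}k=(1-\bar q^{\,\tilde x-1})k.$$
The necessary contour shifts cross no poles, because $K$ is holomorphic on $0\le\operatorname{Im}t\le1$ and $k$ is holomorphic on $-1\le\operatorname{Im}t\le0$. Multiplication by $q^x$ and by $\bar q^{\,\tilde x}$ becomes $\mathsf T_-$ and $\mathsf T_+$ respectively. We obtain
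$$\mathsf T_-\widehat K=q(1-q^{-v})\widehat K,\qquad \mathsf T_+\widehat K=\bar q^{\,-1}(1-\bar q^{\,-\tilde v})\widehat K,$$
$$\mathsf T_-\widehat k=q^{-1}(1-q^{v})\widehat k,\qquad \mathsf T_+\widehat k=\bar q\,(1-\bar q^{\,\tilde v})\widehat k. \tag{13}$$
Since $\mathsf T_-\mu=-q^{2-v}\mu$ and $\mathsf T_+\mu=-\bar q^{\,-\tilde v-2}\mu$, the function $\widehat K/\mu$ also solves (13). So does
$$h_0(n,\tau)=q^{v/2}\,\bar q^{\,\tilde v/2}K(n,\tau-i),$$
which is holomorphic and zero-free for $0<\operatorname{Im}\tau<2$. All three solutions have period $(N,s)$.

Let $h$ be $\widehat k$ or $\widehat K/\mu$. For each $n$, regard $h/h_0$ as a holomorphic function of $v$ on the strip $n-2<\operatorname{Re}v<n$. Invariance under $\mathsf T_+$ glues these functions into one entire function. It has period $2$, by invariance under $\mathsf T_-$, and it has period $\omega\notin\mathbb R$. So it is constant.

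As $\varepsilon\downarrow0$, both $\varepsilon\widehat K(0,i\varepsilon)$ and $\varepsilon\widehat k(0,i\varepsilon)$ tend to $N/\hbar$, because $K,k\to1$ at $+\infty$. Also $\mu(0)=1$. Hence the two constants agree, and $\widehat K=\mu\widehat k$.

Finally, $\phi^\vee$ is entire in $t$ and rapidly decreasing in horizontal strips. Deform $\mathbb R$ to $C$, and apply dominated convergence and Fubini's theorem. Up to the normalizing constant of Haar measure, this gives
$$\int_\Gamma K\phi^\vee=\lim_{\varepsilon\downarrow0}\int_\Gamma\widehat K(n,\tau+i\varepsilon)\,\phi(v)\,dv .$$
The same formula, with the same constant, holds for $k$. Taking distributional boundary values in $\widehat K=\mu\widehat k$ proves the lemma. ∎

## 5. Normality of the sum

The next proposition is the converse of Corollary 3.2(a).

**Proposition 5.1.** Let $(A,B)$ be an $\omega$-pair with ratio $R$, and suppose $A^{[\omega]}=B^{[\omega]}$. Then $\operatorname{Sp}R\subset-\overline\Gamma$ and
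$$A\dotplus B=F(R)^*\,B\,F(R).$$
Moreover, there are bounded functions $j_\varepsilon$ of $|R|$, tending strongly to $1$, with the following property. For $f\in D(A\dotplus B)$, the vectors $j_\varepsilon f$ lie in $D(A)\cap D(B)$ and converge to $f$ in the graph norm of $A\dotplus B$.

*Proof.* By (3), $R^{[\omega]}=(-1)^N$, which gives the spectral inclusion. In the model of §2, the eigenvalues of $V$ are $-q^{m(1+id)}$ for $0\le m<N$. On the $m$-th eigenspace, $F(R)$ is multiplication by $K(m,t+md)$. By Lemma 4.1, $F(R)$ preserves $\mathcal D$, and on $\mathcal D$
$$|B|F(R)=F(qR)(1+R)|B|.$$
Multiplying by $B^{[1]}$ and using (4) gives $BF(R)=F(R)S$. So $T=F(R)^*BF(R)$ extends $S$.

Put
$$j_\varepsilon(t)=e^{-\varepsilon t^2}\frac{t-i}{t-i-i\varepsilon}\qquad(0<\varepsilon<1).$$
These functions are holomorphic and uniformly bounded on the closed strip. They tend to $1$ almost everywhere on both boundary lines.

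Let $f\in D(T)$ and $h=F(R)f\in\mathcal H$. The continuation of $F(R)^{-1}$ has only one pole in the closed strip, a simple one at $t=i$, and $j_\varepsilon$ cancels it. So $j_\varepsilon f=j_\varepsilon F(R)^{-1}h\in\mathcal D$. Also $j_\varepsilon h\to h$ in $\mathcal H$, so $j_\varepsilon f\to f$ in the graph norm of $T$. Hence $T=\overline S=A\dotplus B$. ∎

## 6. Construction of $\mathbb G_\omega$

On $H=L^2(\Gamma)$, with $\Gamma$ written additively, define
$$bf(x)=q^xf(x),\qquad a^{[w]}f(x)=f(x+w).$$
This is an irreducible $\omega$-pair with $a^{[\omega]}=b^{[\omega]}=1$. Let $M=B(H)$.

Proposition 5.1 applies to the $\omega$-pair $(a\otimes b,\,b\otimes1)$. Its ratio is $R=\hat b\otimes b$, where $\hat b^{[w]}=\overline{\alpha(w)}\,b^{[-w]}a^{[w]}$. Define
$$Xf(x,y)=f(x,y-x),\qquad W=F(R)^*X,\qquad \Delta(c)=W(c\otimes1)W^* .$$
The unitary $X$ commutes with $b\otimes1$ and conjugates $a\otimes1$ to $a\otimes a$. The latter operator strongly commutes with $R$. So (1) holds.

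By the definition in [KV], it remains to prove that $\Delta$ is coassociative and admits left and right invariant normal semifinite faithful weights.

### 6.1 Coassociativity

Put $Y_1=b\otimes1\otimes1$, $Y_2=a\otimes b\otimes1$ and $Y_3=a\otimes a\otimes b$. By Proposition 5.1, $\Delta(b)\otimes1=Y_1\dotplus Y_2$ and $a\otimes\Delta(b)=Y_2\dotplus Y_3$. Therefore
$$T_1:=(\Delta\otimes\mathrm{id})\Delta(b)=(Y_1\dotplus Y_2)\dotplus Y_3,\qquad T_2:=(\mathrm{id}\otimes\Delta)\Delta(b)=Y_1\dotplus(Y_2\dotplus Y_3).$$
These normal operators agree on $\mathcal D_3=D(Y_1)\cap D(Y_2)\cap D(Y_3)$.

The operators $j_\varepsilon$ for the pair $(Y_2,Y_1)$ are functions of $R\otimes1$, which strongly commutes with $Y_3$. So for $f\in D(Y_1\dotplus Y_2)\cap D(Y_3)$ we have $j_\varepsilon f\in\mathcal D_3$, and $j_\varepsilon f\to f$ in the graph norm of $T_1$. Thus $T_1\subset T_2$, and normality gives $T_1=T_2$. Coassociativity on $a$ is clear, and $a,b$ generate $M$.

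### 6.2 The pentagon equation

By coassociativity, $Z=W_{13}^*W_{12}^*(\mathrm{id}\otimes\Delta)(W)$ commutes with $M\otimes1\otimes1$. So it is unchanged when we conjugate the first leg by $|b|^{i\tau}$. This conjugation replaces $W$ by $F(q^{-i\tau}R)^*X$, which tends $*$-strongly to $X$ as $\tau\to-\infty$.

Since $\Delta(a)=a\otimes a$, we have $(\mathrm{id}\otimes\Delta)(X)=X_{12}X_{13}$. Hence $Z=1$, that is,
$$W_{23}W_{12}=W_{12}W_{13}W_{23}.$$

### 6.3 The right Haar weight

Consider the unitary $\widetilde W=X\,F(-a^{-1}\otimes b)$. We claim that
$$\big(W(z\otimes\eta),\,|b|\xi\otimes u\big)=\big(\widetilde W(\bar\xi\otimes\eta),\,|b|\bar z\otimes u\big) \tag{14}$$
for $z,\xi\in D(b)$ and $\eta,u\in H$.

It suffices to take all four vectors in $C_c^\infty(\Gamma)$. Define functions in $C_c^\infty(\Gamma)$ by
$$\begin{aligned}
\phi_1(v)&=\big((-R)^{[v]}X(z\otimes\eta),\,|b|\xi\otimes u\big)\\
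&=\overline{g(v)}\iint\chi(y-x,v)\,z(x+v)\,\eta(y-x-v)\,|q^x|\,\overline{\xi(x)u(y)}\,dx\,dy,\\
\phi_2(v)&=\big(X(a^{-1}\otimes b)^{[v]}(\bar\xi\otimes\eta),\,|b|\bar z\otimes u\big)\\
&=\iint\chi(y-x,v)\,\overline{\xi(x-v)}\,\eta(y-x)\,|q^x|\,z(x)\,\overline{u(y)}\,dx\,dy.
\end{aligned}$$
Substitute $x\mapsto x-v$ in the first integral and use $\chi(v,v)=g(v)^2$. This gives $\phi_1=\mu\phi_2$.

By Fourier inversion, the corresponding spectral measures of $-R$ and $a^{-1}\otimes b$ have densities $\phi_1^\vee$ and $\phi_2^\vee$. So the two sides of (14) are $\int k\phi_1^\vee$ and $\int K\phi_2^\vee$. They are equal by Lemma 4.2.

Let $\psi=\operatorname{Tr}(|b|\cdot|b|)$, a normal semifinite faithful weight. Take orthonormal bases $(\eta_j)$ and $(\xi_i)$ of $H$, with each $\xi_i$ in a spectral subspace $\{2^l\le|b|<2^{l+1}\}$, $l\in\mathbb Z$. For $z\in D(b)$ let $p_z=(\,\cdot\,,z)z$, and let $\theta_u$ be the vector functional of $u$. By (14) and unitarity of $\widetilde W$,
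$$\psi\big((\mathrm{id}\otimes\theta_u)\Delta(p_z)\big)=\sum_{i,j}\big|\big(W(z\otimes\eta_j),|b|\xi_i\otimes u\big)\big|^2=\big\||b|z\big\|^2\|u\|^2=\psi(p_z)\,\theta_u(1).$$
Every positive $c$ with $\psi(c)<\infty$ is a sum of such operators $p_z$. Every positive normal functional is a sum of vector functionals. By normality, $\psi$ is right invariant.

### 6.4 The left Haar weight

Regard $g$ as a function on $\Gamma\subset\mathbb C^\times$. For any $\omega$-pair $(C,D)$ with $C^{[\omega]}=1$, the identity $g(q^wC)=g(w)g(C)C^{[w]}$ gives
$$g(C)^*D^{[w]}g(C)=\overline{g(w)}\,D^{[w]}C^{[-w]}. \tag{15}$$
Put $b'=g(a)^*b\,g(a)$. Formally, $b'=-qa^{-1}b$.

Transposition on $L^2(\Gamma)$ fixes $b$ and inverts $a$. So $\varrho(c)=g(a)^*c^{\top}g(a)$ is a normal $*$-antiautomorphism of $M$ with $\varrho(a)=a^{-1}$ and $\varrho(b)=b'$.

Apply (15) with $C=a\otimes a$, first to $D=a\otimes b$ and then to $D=b\otimes1$. This yields
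$$\Delta(b')=1\otimes b'\dotplus b'\otimes a^{-1}.$$
By (2), the right side is the flip of $(\varrho\otimes\varrho)\Delta(b)$. Hence $\Delta\varrho=\mathrm{flip}\circ(\varrho\otimes\varrho)\Delta$. It follows that
$$\psi_L=\psi\circ\varrho^{-1}=\operatorname{Tr}(|b'|\cdot|b'|)$$
is left invariant. **Thus $(M,\Delta)$ is a quantum "az+b" group with parameter $\omega$.**

### 6.5 Modularity and the C\*-algebra

The unitary $W$ commutes with $|b|\otimes|a|$. So (14) gives
$$\big(W(z\otimes\eta),\xi\otimes u\big)=\big(\widetilde W(\bar\xi\otimes|a|^{-1}\eta),\,\bar z\otimes|a|u\big)$$
for $z,\xi\in H$, $\eta\in D(a^{-1})$ and $u\in D(a)$. These two facts say that $W$ is modular in the sense of [SW, Definition 2.1], with $\widehat Q=|b|$ and $Q=|a|$.

Write $[\,\cdot\,]$ for the closed linear span and $\mathcal K$ for the compact operators. By [SW, Theorem 2.3],
$$\mathcal A=[(\theta\otimes\mathrm{id})W:\theta\in M_*]$$
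is a nondegenerate C\*-algebra, and $W$ is a multiplier of $\mathcal K\otimes\mathcal A$.

This algebra is the reduced C\*-algebra $\mathcal A_r$ of $(M,\Delta)$, by the following standard argument. The right regular unitary $\mathcal V$ satisfies $\mathcal V_{13}=\mathcal V_{12}^*W_{23}\mathcal V_{12}W_{23}^*$. So it is a unitary multiplier of $\mathcal K\otimes\mathcal A$, and slicing gives $[\mathcal A_r\mathcal A]=\mathcal A$. Exchanging $\mathcal V$ and $W$ gives $[\mathcal A\mathcal A_r]=\mathcal A_r$. Taking adjoints, $\mathcal A=\mathcal A_r$.

Let $\mathcal C=\{f(a):f\in C_0(\Gamma)\}$. Conjugating the first leg of $W$ by $\hat b^{[w]}$ gives $W(1\otimes a^{[-w]})$, so $\mathcal A=[\mathcal A\mathcal C]$. Since $X$ is a unitary multiplier of $\mathcal K\otimes\mathcal C$, we get $\mathcal A=[\mathcal B\mathcal C]$, where $\mathcal B$ is the space of slices of $F(R)^*$.

The spectral measure of $-\hat b$ is quasi-invariant under $\Gamma$, hence equivalent to Haar measure. So $\mathcal B$ consists of the multiplication operators by
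$$x\mapsto\int_\Gamma k(x+y)\,\theta(y)\,dy,\qquad\theta\in L^1(\Gamma).$$
By Lemma 4.1(4) and the Riemann–Lebesgue lemma, these functions lie in $C_0(\overline\Gamma)$. They have no common zero. They separate points, since by Lemma 4.1(3) no nonzero translation of $\Gamma$ fixes $k$.

The space $\mathcal B$ is translation invariant, so $[\mathcal B\mathcal C]=[\mathcal C\mathcal B]$. As $\mathcal A$ is a C\*-algebra, it follows that $\mathcal A=[C^*(\mathcal B)\mathcal C]$. By the Stone–Weierstrass theorem, $\mathcal A=[C_0(\overline\Gamma)\mathcal C]$. This is $C_0(\overline\Gamma)\rtimes\Gamma$, whose representation on $H$ is faithful because it is faithful on the essential ideal $C_0(\Gamma)\rtimes\Gamma\cong\mathcal K$.

## 7. Proofs of the theorems

**Theorem A(1).** Existence follows from §6 for $N>0$, from antiunitary conjugation for $N<0$, and from [W2, VD] for $N=0$. Conversely, $\Delta(b)$ must be normal. Corollary 3.2(a), applied to $(a\otimes b,b\otimes1)$, gives $N\in\mathbb Z$.

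**Theorem A(2).** Only uniqueness remains. Corollary 3.2(a) gives
$$a^{[\omega]}\otimes b^{[\omega]}=b^{[\omega]}\otimes1 .$$
So $b^{[\omega]}$ is a scalar and $a^{[\omega]}=1$. Multiplying $b$ by a constant of modulus one, which preserves (1), we may assume $b^{[\omega]}=1$. Then $a^{[\cdot]}$ and $b^{[\cdot]}$ satisfy the Weyl relations over the self-dual group $\Gamma$. By the Stone–von Neumann–Mackey theorem, $(a,b)$ is a multiple of the pair in §6. This determines $M$, and (1) determines $\Delta$.

**Theorem A(3).** Passing to $(a^*,b^*)$ and using (2) shows that $\mathbb G_\omega\cong\mathbb G_{\bar\omega}$. For the converse we compute two invariants.

*The group of group-like unitaries is $\{a^{[w]}\}\cong\Gamma$.* Let $\beta_w=\operatorname{Ad}b^{[w]}$ and $\beta'_w=\operatorname{Ad}(b^{[-w]}a^{[w]})$. Checking on $a$ and $b$ gives
$$\Delta\beta_w=(\mathrm{id}\otimes\beta_w)\Delta,\qquad\Delta\beta'_w=(\beta'_w\otimes\mathrm{id})\Delta .$$
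In a locally compact quantum group, $\Delta(c)=1\otimes c$ or $\Delta(c)=c\otimes1$ forces $c$ to be scalar. So if $u$ is unitary and $\Delta(u)=u\otimes u$, then $u^*\beta_w(u)$ and $u^*\beta'_w(u)$ are scalars. By self-duality of $\Gamma$ and irreducibility, $u=\kappa\,a^{[x]}b^{[y]}$ for some $x,y\in\Gamma$ and some scalar $\kappa$.

Conjugation by $a^{[w]}\otimes a^{[w]}$ multiplies $\Delta(u)$ by $\chi(w,y)$ and $u\otimes u$ by $\chi(w,y)^2$. Hence $y=0$, and then $\kappa=1$.

The torsion subgroup of $\Gamma=L/\mathbb Z\omega$ has order $|N|$ when $N\ne0$, so $|N|$ is an invariant. The same computation applies to family 2, where $\Gamma\cong\mathbb Z\times\mathbb T$ has infinite torsion. This separates that family from all the $\mathbb G_\omega$.

*The number $\hbar$ is an invariant.* The modular group of $\psi$ is $\sigma_t=\operatorname{Ad}|b|^{2it}$. By (15), $\sigma_t(b')=q^{2it}b'$. Therefore
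$$\psi_L\circ\sigma_t=e^{4\hbar t}\psi_L .$$
This formula also holds for $N<0$, since antiunitary conjugation reverses both $t$ and $\hbar$. Haar weights are unique up to scalars, so the quantum group determines $\hbar=2\pi N/(N^2+s^2)$. Together with $|N|$, this determines $N$ and $s^2$. ∎

**Theorem B.** Theorem A gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Assume 3. If the level of the given $\omega$ is an integer, then 1 holds. Otherwise Corollary 3.2(b) gives $\lambda\in\{1,-1,e^{\pm4\pi i/3}\}$. These numbers equal $e^{4\pi i/N}$ for $N=1,4,\pm3$, so 1 holds again. ∎
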